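# The approximation threshold for weakly submodular maximization under matroid constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximization of a monotone $\gamma$-weakly submodular function under a matroid constraint. Let $\tau\in(0,1)$ solve $\tau(1-(1-\gamma)e^{-\tau})=\gamma$. For every $\gamma\in(0,1)$, we prove that the optimal approximation ratio for partition matroids, in the value-oracle model, is exactly $1-e^{-\gamma\tau}$. For $\gamma\le 10^{-4}$, we prove that the same number is the optimal ratio for general matroids. The optimal ratio is therefore $(1+o(1))\gamma^{3/2}$ as $\gamma\to0$; it was known only to lie between orders $\gamma^2\log(1/\gamma)$ and $\gamma$. It also follows that matroid constraints are strictly harder than cardinality constraints for every $\gamma<1$.

## 1. Introduction

Write $f(B\mid A)=f(A\cup B)-f(A)$. A monotone function $f:2^E\to\mathbb R_{\ge0}$ is *$\gamma$-weakly submodular* if
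$$\gamma\, f(B\mid A)\le\sum_{u\in B}f(u\mid A)\qquad\text{for all }A,B\subseteq E. \tag{1}$$
We are given $\gamma\in(0,1)$, a value oracle for $f$, and a matroid $\mathcal M$ on $E$, where $|E|=n$. We seek an independent set whose value is close to the maximum, $\mathrm{OPT}$.

### Previous work

For monotone submodular functions, the optimal ratio is $1-1/e$ under both cardinality and matroid constraints [1]. For weakly submodular functions under a cardinality constraint, greedy achieves $1-e^{-\gamma}$ (Das and Kempe [3]), and this is optimal (Harshaw, Feldman, Ward and Karbasi [7]).

For matroids, Chen, Feldman and Karbasi [2] obtained the first constant ratio, $(1+1/\gamma)^{-2}$. They asked whether standard greedy also has a constant ratio. It does not [5, 11]. Thiery and Ward [9] improved the ratio under an additional assumption on $f$, and asked whether fractional solutions can be rounded.

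Without additional assumptions, the best known ratio, even for partition matroids, is due to Fu, Qiao, Tao, Wan and Zhang [6]:
$$\rho_\gamma=1-\Big(\frac{\gamma}{2-\gamma}\Big)^{\gamma^2/(2(1-\gamma))}\sim\frac{\gamma^2}{2}\ln\frac1\gamma\qquad(\gamma\to0).$$
They also prove limitations of their own algorithm. To our knowledge, the best upper bound valid for all algorithms was the bound $1-e^{-\gamma}$ inherited from cardinality constraints.

### Results

Put $\delta=1-\gamma$ and
$$W(s)=s(1-\delta e^{-s}).$$
This function is increasing and convex on $[0,1]$, with $W(0)=0$ and $W(1)>\gamma$. Define $\tau\in(0,1)$ and $\alpha(\gamma)$ by
$$W(\tau)=\gamma,\qquad \alpha(\gamma)=1-e^{-\gamma\tau}.$$

**Theorem 1 (algorithms).** In each of the following cases, a randomized algorithm finds an independent set of expected value at least $(\alpha(\gamma)-\varepsilon)\mathrm{OPT}$ in time $\mathrm{poly}(n,1/\gamma,1/\varepsilon)$.

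* **(a)** $\gamma\in(0,1)$ is arbitrary, and $\mathcal M$ is an explicitly given partition matroid or transversal matroid.
* **(b)** $\gamma\le10^{-4}$, and $\mathcal M$ is any matroid, given by an independence oracle.

**Theorem 2 (hardness).** For all $\gamma\in(0,1)$ and $\varepsilon>0$, no randomized algorithm making $2^{o(n)}$ value queries has approximation ratio $\alpha(\gamma)+\varepsilon$. This holds even for partition matroids with unit capacities.

Section 2 shows that $0.93\sqrt\gamma\le\tau\le\sqrt\gamma$, that $\alpha(\gamma)\sim\gamma^{3/2}$ as $\gamma\to0$, and that $\rho_\gamma<\alpha(\gamma)<1-e^{-\gamma}$ for all $\gamma\in(0,1)$.

| $\gamma$ | ratio of [2] | ratio of [6] | $\alpha(\gamma)$ | hardness of [7] |
|---|---|---|---|---|
| $0.9$ | $0.224$ | $0.556$ | $0.570$ | $0.593$ |
| $0.5$ | $0.111$ | $0.240$ | $0.285$ | $0.393$ |
| $0.1$ | $0.0083$ | $0.0162$ | $0.0296$ | $0.0952$ |
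| $10^{-4}$ | $1.0\cdot10^{-8}$ | $5.0\cdot10^{-8}$ | $1.0\cdot10^{-6}$ | $1.0\cdot10^{-4}$ |

One case remains open. For general matroids and $\gamma>10^{-4}$, Theorem 2 applies, but we do not prove a matching algorithm. We have not optimized the constant $10^{-4}$.

### Methods

We run continuous greedy [1] on a Poisson version of the multilinear extension and stop early, as in measured continuous greedy [4]. The new observation is that a Poisson number of samples with mean $\tau$ is worth no more than a single sample. This gives lossless rounding for partition matroids. General matroids require a new rounding procedure based on contraction.

The lower bound hides an optimal base in a symmetric instance, as in the symmetry-gap method [10]. The hidden base contributes through a function of the shape $1-(1-y)^\gamma$, as in [7]. The new part is a symmetric function on which our rounding is tight, together with a way to plant the base in it while preserving (1).

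## 2. Preliminaries

### The constant $\tau$

Let $K(t)=t/(e^t-1)$. We use the standard bounds
$$1-\tfrac t2\le K(t)\le1-\tfrac t2+\tfrac{t^2}{12},\qquad -\tfrac12\le K'(t)\le0 .$$
Write $b=e^{-\tau}$, $\bar\tau=1-\tau$, $K=K(\tau)$ and $D=\tau+K\bar\tau$. Then $7/8\le 1-\tau\bar\tau/2\le D\le1$. Solving $W(\tau)=\gamma$ for $\gamma$ gives
$$\gamma=\frac{\tau^2}{D},\qquad \delta=\frac{\bar\tau(\tau+K)}{D},\qquad W'(\tau)=1-\delta b\bar\tau=\frac{\tau(1+K\bar\tau)}{D}. \tag{2}$$
The stated bounds on $\tau$ and the asymptotics of $\alpha$ follow.

To compare with $\rho_\gamma$, put $r=\delta/\gamma$. Then
$$1=\frac{W(\tau)}{\gamma}=\tau\big(1+r(1-b)\big)<\tau+r\tau^2<\frac{e^{2r\tau}-1}{2r}.$$
Thus $\tau>\ln(1+2r)/(2r)$, which is equivalent to $\alpha(\gamma)>\rho_\gamma$.

### The Poisson extension

For the algorithms we may assume that $f(\varnothing)=0$ and that $\mathcal M$ has no loops. Then (1) gives $f(E)\le n\,\mathrm{OPT}/\gamma$. Hence polynomially many samples estimate an expected value of $f$, with high probability, to within any inverse-polynomial multiple of $\mathrm{OPT}$.

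Let $\mathcal P(\mathcal M)$ be the matroid polytope. For $x\ge0$ write $x(T)=\sum_{u\in T}x_u$ and $|x|=x(E)$. Let $R(x)$ be the random multiset containing, independently for each $u$, a $\mathrm{Poisson}(\tau x_u)$ number of copies of $u$. The function $f$ ignores multiplicities, and (1) remains true for multisets. Define
$$G(x)=\mathbb E f(R(x)),\qquad\text{so that}\qquad \partial_uG(x)=\tau\,\mathbb E f(u\mid R(x)).$$

**Lemma 3.** In polynomial time one can find an explicit average $x$ of indicator vectors of bases such that, with high probability, $G(x)\ge(\alpha(\gamma)-\varepsilon)\mathrm{OPT}$.

*Proof.* For an optimal base $O$, (1) and monotonicity give
$$\sum_{u\in O}\partial_uG(x)\ge\gamma\tau(\mathrm{OPT}-G(x)).$$
Start from $x=0$. In each of $T$ steps, estimate $\nabla G(x)$, find a maximum-weight base $B$ for the estimates, and add $\mathbf 1_B/T$ to $x$. The second partial derivatives of $G$ are bounded by $2f(E)$. So, with polynomially many steps and samples, each step gains at least
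$$\tfrac1T\big(\gamma\tau(\mathrm{OPT}-G(x))-\varepsilon\,\mathrm{OPT}\big).$$
The claim follows from $(1-\gamma\tau/T)^T\le e^{-\gamma\tau}$. ∎

## 3. Partition and transversal matroids

**Lemma 4.** Let $A$ be a random set, let $u,u_1,u_2,\dots$ be i.i.d. elements, and let $J\sim\mathrm{Poisson}(s)$ with $s\le1$, all independent. Put $R=\{u_1,\dots,u_J\}$. Then
$$\mathbb Ef(R\mid A)\le\frac{W(s)}\gamma\,\mathbb Ef(u\mid A),\qquad \mathbb Ef(u\mid A\cup R)\le\frac{W'(s)}\gamma\,\mathbb Ef(u\mid A).$$

*Proof.* Let $w_j=\mathbb Ef(\{u_1,\dots,u_j\}\mid A)$ and $\pi_j=e^{-s}s^j/j!$. For all $j\ge0$,
$$w_j\le\big(j-\delta\,\mathbf 1[j=1]\big)\,w_1/\gamma .$$
This is an identity for $j\le1$, and follows from (1) for $j\ge2$.

The two left-hand sides in the lemma equal $\sum_{j\ge1}\pi_jw_j$ and $\sum_{j\ge1}(\pi_{j-1}-\pi_j)w_j$. All coefficients are nonnegative because $s\le1$. Finally, $\sum_j\pi_j(j-\delta\mathbf 1[j=1])=W(s)$ and $\pi_{j-1}-\pi_j=d\pi_j/ds$. ∎

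**Proof of Theorem 1(a).** In a transversal matroid, a set is independent if it can be matched to distinct *slots* in a given bipartite graph. A partition matroid is the special case with one slot per unit of capacity.

Match each base produced by Lemma 3 to slots. This writes $x=\sum_i x^i$, where $|x^i|\le1$ and $x^i$ is supported on the neighbours of slot $i$. For each nonzero $x^i$, independently draw $u_i$ from $x^i/|x^i|$. Output the set of drawn elements, which is independent.

The multiset $R(x)$ is the union of independent multisets $R(x^i)$. Replace these by the elements $u_i$, one at a time. Since $W(\tau|x^i|)\le\gamma$, Lemma 4 shows that no replacement decreases the expected value. The output therefore has expected value at least $G(x)$. ∎

## 4. General matroids

In this section $\gamma\le10^{-4}$. Thus $\tau\le0.01$ and $\tau^2\le\gamma\le2\tau^2$.

**Lemma 5.** Let $0\ne x\in\mathcal P(\mathcal M)$. In polynomial time one can compute vectors $y^u\in\mathcal P(\mathcal M/u)$, for $u$ in the support of $x$, such that $\mathbb Ef(R(y^u)+u)\ge G(x)$ for at least one $u$.

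**Proof of Theorem 1(b).** Start with the vector of Lemma 3. Estimate the values in Lemma 5, select the best $u$, and continue with $\mathcal M/u$, $f(\cdot\mid u)$ and $y^u$. The new function again satisfies (1). After at most $n$ rounds the vector is zero, and we output the selected elements.

To control bit lengths, round the vector down to an inverse-polynomial grid in each round. With high probability, rounding and sampling together lose at most $\varepsilon\,\mathrm{OPT}$. ∎

**Proof of Lemma 5.** Restrict $\mathcal M$ to the support of $x$. A *class* means a parallel class of this matroid. For a class $C$, let $x_C$ be the restriction of $x$ to $C$, and let $\nu_C=x_C/|x_C|$. Call a vector *balanced* if it is a nonnegative combination of the $\nu_C$. Define
$$v_y(C)=\mathbb E_{u\sim\nu_C}\,\mathbb E f(u\mid R(y)),\qquad V=\max_Cv_x(C),\qquad U=\max_Cv_{x-x_C}(C).$$
Restricting to the event $R(y'-y)=\varnothing$ shows that
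$$v_y(C)\le e^{\tau|y'-y|}\,v_{y'}(C)\qquad\text{whenever }y\le y'. \tag{3}$$
We will show that one can contract an element of a class attaining $U$ or of a class attaining $V$.

*Step 1: the vectors.* Fix a class $C$, and put
$$\mu=|x_C|\le1,\qquad \bar\mu=1-\mu,\qquad x'=x-x_C,\qquad \kappa=\frac{\bar\mu}{2-\mu}\le\min\{\bar\mu,\tfrac12\}.$$
We construct a balanced $y\in\mathcal P(\mathcal M/C)$ such that $z=x'-y$ satisfies
$$0\le z\le\kappa x',\qquad |z|\le\bar\mu. \tag{4}$$

Let $r'$ be the rank function of $\mathcal M/C$. For nonempty $T$ disjoint from $C$, we have $r'(T)\ge1$ and $x(T)+\mu\le r'(T)+1$. Hence
$$x(T)\le r'(T)+\bar\mu\le(2-\mu)\,r'(T),$$
so $(1-\kappa)x'=x'/(2-\mu)$ lies in $\mathcal P(\mathcal M/C)$.

Using submodular minimization, raise its coordinates one at a time to reach a maximal $y\le x'$ in this polytope. By Edmonds' polymatroid theorem (see [8]), every such maximal vector satisfies
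$$|y|=\min_T\big(r'(T)+|x'|-x'(T)\big)\ge|x'|-\bar\mu .$$
Finally, redistribute $y$ within each class in proportion to $x$. This preserves (4). It also preserves membership in the polytope, because flats of $\mathcal M/C$ are unions of classes.

Set $y^u=y$ for all $u\in C$. Call $C$ *good* if $G(y)+v_y(C)\ge G(x)$. It suffices to find a good class.

*Step 2: a sufficient condition.* Integrating the gradient and using (3),
$$G(x)-G(x-z)\le\tau|z|\int_0^1e^{\tau s|z|}V\,ds\le\tau\bar\mu(1+\tau\bar\mu)V .$$
Since $x-z=y+x_C$, Lemma 4 gives $G(x-z)\le G(y)+W(\tau\mu)v_y(C)/\gamma$. So $C$ is good if
$$\frac{W(\tau)-W(\tau\mu)}{\gamma}\,v_y(C)\ge\tau\bar\mu(1+\tau\bar\mu)V. \tag{5}$$
This holds if $\mu=1$, so assume from now on that every class has $\mu<1$. By convexity $W(\tau\mu)\le\mu\gamma$, so (5) also holds whenever $v_y(C)\ge1.01\,\tau V$.

*Step 3: adding several random elements.* Let $\tilde y\le x$ be balanced, and draw $u_1,\dots,u_j$ independently from balanced distributions. We claim that
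$$\mathbb Ef(\{u_1,\dots,u_j\}\mid R(\tilde y))\le\frac{1.01\,j}{\gamma}\,e^{\tau(|x-\tilde y|+j)}\,U. \tag{6}$$

Condition on the classes $C_1,\dots,C_j$ of these elements, and obtain $y^-$ from $\tilde y$ by zeroing these classes. By monotonicity, the left side is at most the expected gain from adding both $\{u_1,\dots,u_j\}$ and $R(\tilde y-y^-)$ to $R(y^-)$. In expectation, at most $(1+\tau)j$ points are added. Since $y^-\le x-x_{C_i}$, (3) gives $v_{y^-}(C_i)\le e^{\tau(|x-\tilde y|+j)}U$. Now (1) gives (6).

*Step 4: the effect of removing $z$.* Let $\hat z=z/\kappa$. By (4), $\hat z\le x'$ and $\mu+|\hat z|\le2$. Realize $R(x')$ as the union of independent multisets $R(x'-\hat z)$ and $R(\hat z)$. Let $J=|R(\hat z)|$, and let $X=f(u\mid R(x'))$ with $u\sim\nu_C$. Then $\mathbb EX=v_{x'}(C)\le U$.

By monotonicity, $X$ is at most the gain from adding $u$ and $R(\hat z)$ to $R(x'-\hat z)$. So (6) gives
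$$\mathbb E\big[XJ\,\mathbf 1[J\ge3]\big]\le\sum_{j\ge3}\frac{(2\tau)^j}{j!}\,j\,\frac{1.01(j+1)}\gamma\, e^{\tau(j+3)}U\le0.18\,U .$$
Here the first term is at most $16.16\,\tau e^{6\tau}U<0.172\,U$, and successive terms have ratio below $0.01$. Consequently
$$\mathbb E\big[X\mathbf 1[J\ge3]\big]\le0.06\,U,\qquad \mathbb E[XJ]\le2.18\,U .$$

Mark each point of $R(\hat z)$ independently with probability $\kappa$. The marked points form $R(z)$, and the other points of $R(x')$ form an independent $R(y)$. Therefore
$$v_y(C)\ge\mathbb E\big[X(1-\kappa)^J\big]\ge\tfrac14\big(v_{x'}(C)-0.06\,U\big), \tag{7}$$
$$\mathbb E\big[X\,\mathbf 1[R(z)\neq\varnothing]\big]\le\kappa\,\mathbb E[XJ]\le2.18\,\bar\mu\,U. \tag{8}$$

*Step 5: choosing the class.* Suppose first that $U\ge4.3\,\tau V$, and take $C$ attaining $U$. By (7), $v_y(C)\ge0.235\,U\ge1.01\,\tau V$. So $C$ is good.

Otherwise $U\le0.043\,V$. Take $C$ attaining $V$, so that
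$$V=\mathbb Ef\big(u\mid R(y)\cup R(z)\cup R(x_C)\big).$$
Split this expectation over three events.

* The event $R(z)=\varnothing$ contributes at most $v_{x-z}(C)$.
* The event $R(z)\ne\varnothing$, $R(x_C)=\varnothing$ contributes at most $2.18\,\bar\mu U$, by (8).
* By (6), $|x-y|\le1$ and $i+j+1\le3ij$, the remaining event contributes at most
$$\sum_{i,j\ge1}\frac{(\tau\mu)^i(\tau\bar\mu)^j}{i!\,j!}\,\frac{1.01(i+j+1)}\gamma\, e^{\tau(i+j+2)}U\le3.03\,e^{4\tau+\tau e^\tau}\mu\bar\mu\, U\le3.2\,\bar\mu\,U.$$

Since $5.38\cdot0.043<1/4$, we get $v_{x-z}(C)\ge(1-\bar\mu/4)V$. The second inequality of Lemma 4 then gives
$$\frac{W'(\tau\mu)}{\gamma}\,v_y(C)\ge(1-\bar\mu/4)V .$$

On $[0,\tau]$ we have $W'\le\gamma+2\tau\le2.02\,\tau$ and $W''(s)=\delta e^{-s}(2-s)\ge1.96$. By Taylor's theorem,
$$W(\tau)-W(\tau\mu)\ge\tau\bar\mu\,W'(\tau\mu)\,(1+0.4\bar\mu).$$
Finally, $(1+0.4\bar\mu)(1-\bar\mu/4)\ge1+0.05\bar\mu\ge1+\tau\bar\mu$. So (5) holds, and $C$ is good. ∎

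## 5. Hardness

Now $\gamma\in(0,1)$ is arbitrary.

### 5.1 Constants

Put
$$\lambda=\frac1{W'(\tau)},\qquad\theta=\lambda\delta,\qquad m=\lambda\gamma=\lambda-\theta,\qquad\Lambda=\lambda+\theta,\qquad p=\frac1{1-b\bar\tau}.$$
By (2),
$$\lambda-1=\theta b\bar\tau=(p-1)(1-m),\qquad m=\frac{\tau}{1+K\bar\tau}\le\tau,\qquad\lambda\tau\le1,\qquad p\tau\le1. \tag{9}$$
Let
$$g(t)=t-\lambda W(t)=\theta te^{-t}-(\lambda-1)t .$$
On $[0,\tau]$, the function $g$ increases from $0$ to $g(\tau)=\tau-m=\theta\tau^2b$. Also $g(t)\le(1-m)t$ and $p\,g(\tau)\le\theta\tau b\le1$.

For $0\le h\le g(\tau)$ and $w\in[0,1]$, define
$$\Phi_h(w)=w^\gamma e^{\gamma h(1-w^p)} .$$
The derivative of $we^{-hw^p}$ is $e^{-hw^p}(1-phw^p)$, which is nonnegative and nonincreasing. Hence $\Phi_h$ is concave and increasing, and $w^\gamma\le\Phi_h(w)\le1$.

The following inequalities are proved in Section 6.

**Lemma 6.**

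* **(i)** $\Lambda(\tau b)^\delta\le1$ and $\lambda(1-b)^\delta\le1$.
* **(ii)** If $0\le t\le\tau$ and $w=1-e^{-t}$, then $\lambda w+\theta te^{-t}\le\Phi_{g(t)}(w)$.

### 5.2 The building blocks

The ground set has $k$ parts, each of size $\ell$ and capacity one. The hidden base $O$ contains one element of each part. All other elements are *decoys*. A set $S$ has six statistics:

* $N=|S|/k$ and $y=|S\cap O|/k$;
* $a$ and $q$, the fractions of parts in which $S$ has no element and exactly one element, respectively;
* $a^\circ$, the fraction of parts in which $S$ has no decoy;
* $q^\circ$, the fraction of *lone-decoy* parts, in which $S$ has exactly one element and that element is a decoy.

Adding an element changes each statistic by at most $1/k$. Also $|a-a^\circ|\le y$ and $|q-q^\circ|\le y$.

Let $(\theta_1,p_1)=(0,0)$ and $(\theta_2,p_2)=(\theta,p)$. For $j=1,2$, set
$$\Gamma_j(a)=(\lambda-1)\ln a-\theta_j\,a\ln a\qquad(b\le a\le1),$$
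and extend $\Gamma_j$ to $[0,b]$ by its tangent line at $b$. Both functions are concave and have Lipschitz derivatives. With $t=t(a):=\min\{\tau,\ln(1/a)\}$, we have
$$-\Gamma_j'(a)=\theta_j(1-t)-(\lambda-1)e^t,\qquad\Gamma_1(a)\le-(\lambda-1)t,\qquad\Gamma_2(a)=g(t). \tag{10}$$
By (9), $-\Gamma_1'\in[-\theta,0]$ and $-\Gamma_2'\in[0,\theta]$.

Define
$$P_j=\lambda N-\theta_jq+\Gamma_j(a),$$
$$Q_j=\ln\frac1{1-y}+\lambda(N-y)-\theta_jq^\circ+(1-y)^{p_j}\,\Gamma_j(a^\circ).$$
Since $\Gamma_1(a)\ge-\theta(1-a)$ and $\Gamma_2\ge0$, we have $P_j\ge0$ and $Q_j\ge\ln\frac1{1-y}$.

The functions $P_j$ do not depend on $O$, and on independent sets $P_2\le m+g(\tau)=\tau$. The functions $Q_j$ equal $P_j$ when $y=0$ and are infinite when $y=1$. The hard function will be close to $1-e^{-\gamma\min_jP_j}$ for tiny $y$, and close to $1-e^{-\gamma\min_jQ_j}$ otherwise.

### 5.3 Increment inequalities

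Fix $S$ with $y<1$ and a set $B$ disjoint from $S$. Unless stated otherwise, everything is evaluated at $S$. For a function $X$ of the statistics, define:

* $\Delta X=X(S\cup B)-X(S)$;
* $dX(u)$, the inner product of $\nabla X$ at $S$ with the change in the statistics caused by adding $u$ alone;
* $dX(B)=\sum_{u\in B}dX(u)$.

Let $\beta=|B\cap O|/k$ and $w=1-\beta/(1-y)$. Let $k\beta_1$ be the number of lone-decoy parts whose hidden element is in $B$. Put
$$A=-\Gamma_j'(a),\qquad A^\circ=-(1-y)^{p_j}\Gamma_j'(a^\circ),\qquad h_1=0,\qquad h_2=(1-y)^p\,\Gamma_2(a^\circ).$$
The slopes depend on what $S$ contains in the part of $u$.

| $S$ contains | $k\,dP_j(u)$ | $k\,dQ_j(u)$ for a decoy $u$ |
|---|---|---|
| nothing | $\lambda-\theta_j+A$ | $\lambda-\theta_j+A^\circ$ |
| only the hidden element | $\lambda+\theta_j$ | $\lambda+A^\circ$ |
| a lone decoy | $\lambda+\theta_j$ | $\lambda+\theta_j$ |
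| two or more elements | $\lambda$ | $\lambda$ |

For $u\in O$, we have $k\,dQ_j(u)=(1-ph_j)/(1-y)$, plus $\theta_j$ in a lone-decoy part. All these slopes are nonnegative.

**Lemma 7.** We have $1-e^{-\gamma\Delta P_j}\le dP_j(B)$, and
$$1-e^{-\gamma\Delta Q_j}\le T_j:=dQ_j(B\setminus O)+1-\Phi_{h_j}(w)\,e^{-\gamma\theta_j\beta_1}.$$

*Proof.* Let $Z=\lambda(N-y)-\theta_jq^\circ-A^\circ a^\circ$, with the coefficient $A^\circ$ frozen at $S$. Each $\Gamma_j$ is concave, and $\Gamma_2(a^\circ)$ cannot decrease when elements are added. Hence
$$\Delta Q_j\le-\ln w-h_j(1-w^p)+\Delta Z .$$

We claim that $\gamma\Delta Z\le dQ_j(B\setminus O)+\gamma\theta_j\beta_1$. Consider the contribution to $k\Delta Z$ of a part that receives $i$ decoys.

* Suppose the part has no decoy in $S$. It contributes $0$ if $i=0$, and at most $\lambda i+A^\circ$ otherwise. For $i\ge1$ we have $\gamma(\lambda i+A^\circ)\le i(\lambda-\theta_j+A^\circ)$. This uses $-\theta\le A^\circ\le0$ when $j=1$, and $A^\circ\ge0$ when $j=2$.
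* A lone-decoy part contributes $\lambda i+\theta_j\le i(\lambda+\theta_j)$ if $i\ge1$. If $i=0$, it contributes $\theta_j$ when it receives its hidden element, and $0$ otherwise.
* Every other part contributes $\lambda i$.

This proves the claim. The bound for $Q_j$ follows because $1-ce^{-s}\le s+1-c$ for $c\in[0,1]$ and $s\ge0$.

Treating every element as a decoy, the same computation gives $\gamma\Delta P_j\le dP_j(B)$. This implies the bound for $P_j$. ∎

The next lemma shows that the rest of $T_j$ is paid for by the slopes of the hidden elements. This is true even for the slopes of $P_j$, which do not reveal $O$.

**Lemma 8.** Let $\tilde h_1=0$ and $\tilde h_2=\Gamma_2(a)$.

* **(a)** If $j=1$ or $Q_2\le Q_1$, then $dQ_j(B\cap O)\ge1-\Phi_{h_j}(w)\,e^{-\gamma\theta_j\beta_1}$.
* **(b)** If $j=1$ or $P_2\le P_1$, then $dP_j(B\cap O)\ge1-\Phi_{\tilde h_j}(1-\beta)\,e^{-\gamma\theta_j\beta_1}$.

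*Proof.* We begin with an observation. Let $0\le s_0\le\tau b$, and suppose a function $X$ satisfies
$$X(s)\le\Lambda s+\theta(s_0-s)\ \text{ on }[0,s_0],\qquad X(s)\le\Phi_h(s)\ \text{ on }[s_0,1]. \tag{11}$$
Then
$$X(s)-\theta\beta_1\le\Phi_h(s)\,e^{-\gamma\theta\beta_1}\qquad\text{whenever }\beta_1\ge\max\{0,s_0-s\}. \tag{12}$$
Indeed, $v\mapsto v+\Phi_h(s)e^{-\gamma v}$ is increasing on $[0,\infty)$, so we may take $\beta_1=\max\{0,s_0-s\}$. The case $s\ge s_0$ is then immediate. For $s\le s_0$, use $\gamma\theta=m\delta\le\delta$ and Lemma 6(i):
$$\Lambda s\,e^{\gamma\theta(s_0-s)}\le s^\gamma\Lambda\,(se^{s_0-s})^\delta\le s^\gamma\Lambda s_0^\delta\le s^\gamma\le\Phi_h(s).$$
This proves (12). It also shows that the first condition in (11) implies $X(s_0)\le\Phi_h(s_0)$.

*(a)* For $j=1$, we have $dQ_1(B\cap O)=1-w\ge1-w^\gamma$.

For $j=2$, let $t=t(a^\circ)$. Then $h_2\le g(t)\le(1-m)t$. By $Q_2\le Q_1$, (9) and (10),
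$$\theta q^\circ\ge h_2+(\lambda-1)t\ge p\,h_2 .$$
Put $s_0=ph_2/\theta\le\tau b$. The fraction of parts whose hidden element is outside $S\cup B$ is $w(1-y)\le w$. So $\beta_1\ge q^\circ-w\ge s_0-w$. Moreover,
$$1-dQ_2(B\cap O)=X(w)-\theta\beta_1,\qquad\text{where}\quad X(s)=s+\theta s_0(1-s).$$
Since $X(s)\le\lambda s+\theta s_0$, the first condition in (11) holds. The second holds at $s_0$ and at $1$, and hence between them by concavity of $\Phi_{h_2}$. Now apply (12).

*(b)* Let $t=t(a)$ and $s_1=1-e^{-t}$. At most $k\min\{\beta,e^{-t}\}$ elements of $B\cap O$ lie in empty parts. Therefore
$$1-dP_j(B\cap O)\le X(1-\beta)-\theta_j\beta_1,$$
where
$$X(s)=1-\lambda(1-s)+(\theta_j-A)\min\{1-s,e^{-t}\}.$$
By (10), $X(s)=\lambda s+\theta_jte^{-t}$ on $[0,s_1]$. On $[s_1,1]$ the function $X$ is affine, with $X(1)=1$.

For $j=1$, Lemma 6(i) and $s_1\le1-b$ give $X(s)\le s^\gamma$ on $[0,s_1]$. Concavity extends this to $[0,1]$.

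For $j=2$, put $s_0=te^{-t}\le\min\{s_1,\tau b\}$. By $P_2\le P_1$ and (10), we have $q\ge s_0$. So $\beta_1\ge s_0-(1-\beta)$. The first condition in (11) holds with equality. The second holds at $s_0$, at $1$, and at $s_1$ by Lemma 6(ii). By concavity it holds on $[s_0,1]$. Now apply (12). ∎

### 5.4 The hard function

Fix $\varepsilon\in(0,1)$. Constants in $O(\cdot)$ depend only on $\gamma$ and $\varepsilon$.

**A smooth minimum.** Choose a smooth convex function $\varrho$ with $\varrho=0$ on $(-\infty,0]$ and $\varrho'=1$ on $[\varepsilon,\infty)$. Put $\sigma(x_1,x_2)=x_1-\varrho(x_1-x_2)$. This function is concave and lies between $\min\{x_1,x_2\}$ and $\min\{x_1,x_2\}+\varepsilon$. Its gradient is a probability vector, whose second entry is positive only if $x_2<x_1$. Define
$$F^P=\sigma\big(1-e^{-\gamma P_1},\,1-e^{-\gamma P_2}\big),\qquad F^Q=\sigma\big(1-e^{-\gamma Q_1},\,1-e^{-\gamma Q_2}\big).$$

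Let $c_j^P=(\partial_j\sigma)\,e^{-\gamma P_j}$, with $\partial_j\sigma$ evaluated at the arguments of $F^P(S)$. The chain rule and concavity give
$$dF^P=\gamma\sum_jc^P_j\,dP_j,\qquad\Delta F^P\le\sum_jc_j^P\big(1-e^{-\gamma\Delta P_j}\big),$$
and likewise for $Q$. By Lemmas 7 and 8(a),
$$\gamma\Delta F^P\le dF^P(B),\qquad\gamma\Delta F^Q\le dF^Q(B). \tag{13}$$

We also claim that
$$\gamma\Delta F^Q\le dF^P(B)+O(y^\gamma)\,|B|/k\qquad\text{if }y\le1/4. \tag{14}$$
In this range $Q_j=P_j+O(y)$, so $c_j^Q=c_j^P+O(y)$. Also $0\le T_j=O(|B|/k)$. By Lemma 7,
$$\Delta F^Q\le\sum_jc^P_jT_j+O(y)\,|B|/k .$$
Two estimates control $T_j$.

* We have $A^\circ=A+O(y)$ and $A^\circ\le\theta_j$. So the table gives $dQ_j(B\setminus O)\le dP_j(B\setminus O)+O(y)|B|/k$.
* We have $h_j=\tilde h_j+O(y)$ and $w=1-\beta+O(y\beta)$. So $\Phi_{h_j}(w)=\Phi_{\tilde h_j}(1-\beta)+O(y^\gamma\beta)$. For the factor $w^\gamma$, use Lipschitz continuity when $\beta\le1/2$ and Hölder continuity when $\beta>1/2$.

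Together with Lemma 8(b), these give $T_j\le dP_j(B)+O(y^\gamma)|B|/k$ whenever $c_j^P>0$. This proves (14).

**Interpolation.** Let $\zeta\in(0,1/4)$. Since $\int_0^\zeta dy/y$ diverges, there are $\zeta'>0$ and a smooth nonincreasing function $\pi$ with
$$\pi=1\text{ on }[0,\zeta'],\qquad\pi=0\text{ on }[\zeta,1],\qquad y\,|\pi'(y)|\le\zeta .$$
Define $F=\pi(y)F^P+(1-\pi(y))F^Q$. Let $\pi_0\ge\pi_1$ be the values of $\pi$ at $S$ and at $S\cup B$. Since $F^P-F^Q=O(y)$ for $y\le\zeta$,
$$dF(u)=\pi_0\,dF^P(u)+(1-\pi_0)\,dF^Q(u)+O(\zeta/k).$$
We also have the identity
$$\Delta F=\pi_1\Delta F^P+(\pi_0-\pi_1)\Delta F^Q+(1-\pi_0)\Delta F^Q+(\pi_0-\pi_1)\big(F^Q(S)-F^P(S)\big).$$
The second and fourth terms vanish unless $y\le\zeta$. The fourth term is $O(\zeta\beta)$, because $y(\pi_0-\pi_1)\le\zeta\beta$. Apply (13) to the first and third terms, and (14) to the second. We obtain
$$\gamma\Delta F\le dF(B)+O(\zeta^\gamma)\,|B|/k,\qquad dF(u)\ge-O(\zeta/k). \tag{15}$$

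**Removing the errors.** Define
$$\tilde F=F+\varepsilon N,\qquad f_O=\min\{1,\tilde F\}.$$
Choose $y_1\in(1/2,1)$ with $(1-y_1)^\gamma\le\varepsilon y_1$. If $y\ge y_1$, then $\tilde F\ge1-(1-y)^\gamma+\varepsilon y\ge1$. In particular, $f_O(O)=1$.

On the region $y\le(1+y_1)/2$, the gradient of $F$ is Lipschitz, with a constant independent of $k$ and $\ell$. So for $y\le y_1$ and large $k$,
$$F(u\mid S)=dF(u)+O_\zeta(k^{-2}).$$
The term $\varepsilon N$ adds $\varepsilon/k$ to each marginal, and adds slack $\delta\varepsilon|B|/k$ to (1). Choose $\zeta$ small and then $k$ large. By (15), at every $S$ with $y\le y_1$, the function $\tilde F$ has nonnegative marginals and satisfies (1) for all $B$. In particular, $f_O$ is monotone.

Truncation preserves (1). There is nothing to prove if $f_O(S)=1$, so let $f_O(S)<1$, which implies $y<y_1$. If some $u\in B$ has $f_O(S+u)=1$, its marginal alone is at least $f_O(B\mid S)$. Otherwise the marginals of $f_O$ on $B$ equal those of $\tilde F$, while $f_O(B\mid S)\le\tilde F(B\mid S)$.

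Thus $f_O$ is nonnegative, monotone and $\gamma$-weakly submodular, and $\mathrm{OPT}=1$.

### 5.5 Proof of Theorem 2

The function $f_*=\min\{1,F^P+\varepsilon N\}$ does not depend on $O$. On independent sets $P_2\le\tau$, so $f_*\le\alpha(\gamma)+2\varepsilon$ there. Moreover, $f_O(S)=f_*(S)$ whenever $y\le\zeta'$ or $N\ge1/\varepsilon$.

Take $\ell=\lceil2/(\varepsilon\zeta')\rceil$ and choose $O$ uniformly at random. For a fixed $S$ with $N<1/\varepsilon$, the statistic $y$ is an average of $k$ independent indicators and has mean at most $\zeta'/2$. By Hoeffding's inequality, every fixed $S$ satisfies
$$\Pr[f_O(S)\ne f_*(S)]\le e^{-k\zeta'^2/2}.$$

Consider an algorithm making at most $L$ queries. Fix its random bits and run it on $f_*$. Except with probability $(L+1)e^{-k\zeta'^2/2}$, the function $f_O$ agrees with $f_*$ on all the queries and on the output. In that case the run on $f_O$ is identical. So for some $O$, the algorithm's expected value is at most
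$$\alpha(\gamma)+2\varepsilon+(L+1)e^{-k\zeta'^2/2}.$$
Since $n=k\ell$ and $\ell$ is constant, the last term tends to zero when $L=2^{o(n)}$. Rescaling $\varepsilon$ completes the proof. ∎

## 6. Proof of Lemma 6

**(i)** The first inequality is equivalent to
$$\ln(\Lambda\tau)\le\delta\tau-\gamma\ln(1/\tau).$$
Write $K=\bar\tau+\eta\tau$. Then $1/2\le\eta\le7/12$ and $K\ge1/2$. By (2),
$$\Lambda\tau=\frac{2D-\tau^2}{1+K\bar\tau}=1+\frac{\eta\,\tau\bar\tau}{1+K\bar\tau}.$$
By convexity, $1/(1+K\bar\tau)\le\tau+\bar\tau/(1+K)$. Hence
$$\ln(\Lambda\tau)\le\tau\bar\tau\,(\eta\tau+\bar\tau/2).$$
On the other hand, $\ln(1/\tau)\le\bar\tau/\sqrt\tau$, $1-\sqrt\tau\ge\bar\tau/2$ and $D\le1$. So (2) gives
$$\delta\tau-\gamma\ln(1/\tau)\ge\frac{\tau\bar\tau}D\big(1+\eta\tau-\sqrt\tau\big)\ge\tau\bar\tau\,(\eta\tau+\bar\tau/2).$$
This proves the first inequality.

The second follows from the first, because $1-b=\tau b/K\le2\tau b$ and $2^\delta\lambda\le(1+\delta)\lambda=\Lambda$.

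**(ii)** The case $t=0$ is trivial. For $t>0$ we have $\lambda w+\theta te^{-t}=\lambda w(1+\delta K(t))$, so we must show that
$$\phi(t):=\gamma g(t)(1-w^p)-\delta\ln w-\ln(1+\delta K(t))-\ln\lambda\ge0 .$$
We have $0\le\gamma g'(t)\le\delta(1-t)$, $(\ln w)'=K(t)/t\ge1/t-1/2$ and $K'\ge-1/2$. Hence $\phi'(t)\le\delta(2-t-1/t)\le0$, and it suffices to treat $t=\tau$.

There $w=1-b$ and $\lambda w+\theta\tau b=1-mb$. The claim becomes
$$\int_0^bH(x)\,dx\le\theta\tau^2b\,(1-w^p),\qquad H(x)=\frac1{1-x}-\frac\lambda{1-mx}=\frac{\theta(x-b\bar\tau)}{(1-x)(1-mx)} .$$
Since $m\le1$ and $\lambda m\le1$, we have $H^{(4)}\ge0$. So Simpson's rule bounds the integral from above. It therefore suffices to prove
$$\Sigma:=\tau-1+(4\tau-2)X_1+X_2\le6\tau^2Y, \tag{16}$$
where
$$X_1=\frac1{(1-b/2)(1-mb/2)},\qquad X_2=\frac{\tau}{(1-b)(1-mb)}=\frac{\tau+K}{1-mb},\qquad Y=\frac{1-w^p}b\ge1 .$$

Using $e^\tau\ge1+\tau+\tau^2/2$ and $K\ge1-\tau/2$,
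$$mb=\frac{\tau}{e^\tau+(\tau+K)\bar\tau}\le\frac{2\tau}{4+\tau}.$$
Consequently
$$1\le X_1\le\Big(1+\frac\tau4\Big)\Big(1+\frac1{(1+\tau)^2}\Big),\qquad X_2\le\Big(1+\frac\tau2+\frac{\tau^2}{12}\Big)\frac{4+\tau}{4-\tau}.$$
Both upper bounds are convex in $\tau$. The first is at most $13/8$ at $\tau=1/2$ and at $\tau=1$. The second is at most $1$, $1.64$ and $2.64$ at $\tau=0$, $1/2$ and $1$, respectively.

*Case $\tau\le1/2$.* Here $X_1\ge1$ and $X_2\le1+1.28\tau$. So $\Sigma\le6.28\tau-2\le6\tau^2$, which gives (16).

*Case $\tau\ge1/2$.* Here $X_1\le13/8$ and $X_2\le0.64+2\tau$, so $\Sigma\le9.5\tau-3.61$. Also $1\le p\le2$, so $w^p\le(2-p)w+(p-1)w^2$. Since $b\in[1/3,2/3]$, this gives
$$Y\ge1+(p-1)w\ge1+\bar\tau\,b(1-b)\ge1+\tfrac29\bar\tau .$$
Using $\tau^2\ge2\tau-1$,
$$6\tau^2Y-\Sigma\ge6\tau^2+\tfrac43(2\tau-1)(1-\tau)-9.5\tau+3.61\ge\tfrac{10}3\tau^2-5.5\tau+2.27 .$$
The last quadratic has negative discriminant, so it is positive. This proves (16). ∎
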